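\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Specializing singularities to toric varieties after reembedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

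\begin{document}

\begin{abstract}
A branch specializes, in a suitable affine space, to the monomial curve of
its semigroup. We show that all normal singularities over an algebraically
closed field $k$ specialize in this way to toric varieties if and only if $k$
is the algebraic closure of a finite field. Over such a field, in any
dimension, a normal singularity and any branch not contained in its singular
locus specialize together to a toric variety and a monomial curve. The
valuations which define these specializations have finite generating
sequences, and they are dense among all valuations. For a normal surface over
any $k$, density holds exactly when the divisor class group is torsion.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Embed a branch by functions whose orders generate its semigroup. Teissier
observed that it then specializes to a monomial curve \cite{T86}, and Goldin
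and Teissier used this specialization to resolve plane branches with one toric
morphism \cite{GT}. Teissier asked whether one toric morphism suffices, after
reembedding, for every singularity. Tevelev obtained such morphisms for
projective varieties by starting from an embedded resolution \cite{Tev}.
Teissier's own strategy does not presuppose a resolution. It compares the
singularity with the toric variety defined by the graded algebra of a
valuation (see \cite{T14,T23}). In dimension at least two this algebra need
not be finitely generated, and one is led to spaces of infinite dimension. It
is thus natural to ask when the first step of the method can be carried out in
finite dimension.

\subsubsection*{Question}
Let $X$ be an irreducible formal germ over an algebraically closed field $k$.
Does $X$ specialize to a toric variety after reembedding? If so, can the
valuation which defines the specialization be chosen arbitrarily close to a
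given one?

\medskip

We are asking for an embedding $X\subset\A^m$ and for positive weights on the
coordinates such that the initial ideal of $X$ is a prime binomial ideal
without monomials. In the language of \cite{T14}, $X$ is then an
\emph{overweight deformation} of an affine toric variety, which need not be
normal. We consider also triples $(O,C,X)$, where $C\subset X$ is a curve
through the closed point $O$, and require that the branches of $C$ specialize
to their monomial curves.

\medskip

The closest earlier results are the following.

\medskip

- De Felipe, Gonz\'alez P\'erez and Mourtada treated the triples
$(O,C,\A^2)$ in \cite{FGM}, which is the starting point of this paper. They
reembed the plane by maximal contact curves. The initial ideals attached to
the rational points of the Eggers-Wall tree then define irreducible surfaces,
each isomorphic to the product of a monomial curve with a line.

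- Gonz\'alez P\'erez constructed toric specializations of irreducible
quasi-ordinary hypersurfaces \cite{GP}. Mourtada and Schober have proposed a
class of overweight deformations as their counterpart in positive
characteristic \cite{MS}.

- Teissier proved that a rational valuation with finitely generated semigroup
presents a complete local domain as an overweight deformation \cite{T14}. The
relation with prime cones of tropicalizations is developed by Kaveh and Manon
\cite{KM}.

- In projective geometry, toric degenerations are obtained from flags by
Anderson \cite{An}, and complete intersection flags are used by Anderson,
K\"uronya and Lozovanu \cite{AKL}. Kaveh and Murata obtain degenerations to
varieties with a torus action of complexity one \cite{KMu}. The relevance of
torsion divisor classes for finite generation appears in the work of G\"ohner
and of Cutkosky on surfaces \cite{Go,Cu}, and in that of Ilten and Wrobel on
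projective curves \cite{IW}.

\medskip

Our main result is that \emph{the answer to the question is positive for all
normal singularities over $k$ if and only if $k$ is the algebraic closure of a
finite field} (Theorem \ref{th:main}). The paper is arranged as follows.

\medskip

In Section \ref{sec:weights} we reduce the construction of a specialization to
that of a system of parameters \emph{adapted} to a branch. This section
consists mostly of variants of arguments of \cite{T14,KM}, which we prove in
the form needed later.

\medskip

In Section \ref{sec:exist} we construct adapted systems on every germ over
$\Fp$ which is regular in codimension one, and on smooth germs over any
algebraically closed field of positive characteristic. No resolution of
singularities is used above dimension two. We deduce the specialization of
triples $(O,C,X)$ in arbitrary dimension (Theorem \ref{th:triple}). We prove
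then that every valuation centered at $O$ is a limit of divisorial valuations
with finite generating sequences and toric graded algebras
(Theorem \ref{th:dense}).

\medskip

In Section \ref{sec:obst} we study surfaces over an arbitrary algebraically
closed field. For a normal surface, this density is equivalent to the class
group being torsion (Theorem \ref{th:class}). If $k$ is not algebraic over a
finite field, we exhibit a normal surface which has no toric specialization in
any embedding (Proposition \ref{prop:counter}). Regularity in codimension one
cannot be omitted, even over $\Fp$ (Example \ref{ex:nonnormal}).

\medskip

We do not settle Teissier's question on resolution in positive characteristic,
and we do not prove local uniformization; for recent progress in large
characteristic see \cite{PS}. The toric morphisms obtained here make $X$
nonsingular along certain orbits, not everywhere
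(see Remark \ref{rem:limits}).

\subsubsection*{Notation}
The field $k$ is algebraically closed. A \emph{germ} is a scheme $X=\Spec R$,
where $R$ is a complete noetherian local domain containing $k$, with residue
field $k$. We denote by $\m$ its maximal ideal, by $O$ the closed point, by
$K$ the field of fractions and by $d$ the dimension. We assume that $d\geq2$
unless $X$ is called a branch. A \emph{branch} $C\subset X$ is defined by a
prime $\p_C$ with $\dim R/\p_C=1$. The normalization $k[[t]]$ of $R/\p_C$ is
the only valuation ring of its fraction field which dominates it, and $\ord_C$
denotes the order in $t$. The \emph{monomial curve} of $C$ is the spectrum of
the graded algebra of $R/\p_C$ for $\ord_C$. A \emph{valuation of $X$} is a
valuation of $K$, of any rank, whose ring dominates $R$. It is \emph{rational}
if its residue field is $k$.

%------------------------------------------------------------------
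\section{Toric weights and finitely generated semigroups}\label{sec:weights}

\subsection{Toric weights}

A \emph{reembedding} $X\subset\A^m$ is given by nonzero generators
$x_1,\dots,x_m$ of $\m$, that is, by a surjection
\[
k[[X_1,\dots,X_m]]\longrightarrow R,\qquad X_i\mapsto x_i.
\]
If $Z\subset X$ is a closed subscheme, we denote by $I_Z$ its ideal in
$k[[X_1,\dots,X_m]]$. For $w\in\Z^m_{>0}$, the parts of lowest $w$-weight of
the elements of $I_Z$ generate the \emph{initial ideal}
$\ini_w(I_Z)\subset k[X_1,\dots,X_m]$.

Let $P_j\subset R$ be the ideal generated by the monomials of weight at least
$j$. Then
\[
\gr_wR:=\bigoplus_{j\geq0}P_j/P_{j+1}=k[X_1,\dots,X_m]/\ini_w(I_X).
\]
Put $c=\max_iw_i$. We have $P_{cj}\subset\m^j\subset P_j$. Comparing Hilbert
functions, on $R$ or on a quotient of $R$, we get
\begin{equation}\label{eq:dim}
\dim k[X_1,\dots,X_m]/\ini_w(I_Z)=\dim Z.
\end{equation}

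\begin{definition}
The weight $w$ is \emph{toric} if $\ini_w(I_X)$ is prime, is generated by
binomials and contains no monomial. The germ $X$ \emph{specializes to a toric
variety} if one of its reembeddings has a toric weight.
\end{definition}

If $w$ is toric, then $X_w:=\Spec\gr_wR$ is the closure of a translate of a
subtorus of $(k^*)^m$ (see \cite{ES}). As $\gr_wR$ is a domain,
$\nu_w(f):=\max\{j\mid f\in P_j\}$ defines a valuation of $X$. It satisfies
$\nu_w(x_i)=w_i$, and $x_1,\dots,x_m$ is a generating sequence of it. We call
\emph{binomial} the valuations obtained in this way, the reembedding being
allowed to vary.

\begin{example}
The cone $X_2^2X_3=X_1^3+aX_1X_3^2+bX_3^3$ over a smooth cubic has the toric
weight $(2,1,4)$, with initial form $X_2^2X_3-X_1^3$.
\end{example}

\begin{lemma}\label{lem:blowup}
Let $w$ be a toric weight and let $W=\Proj\bigoplus_jP_j$. The morphism
$W\to X$ is projective and is an isomorphism outside $O$. Its reduced fiber
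over $O$ is an irreducible rational variety $E$ of dimension $d-1$, and the
local ring of $W$ at the generic point of $E$ is the ring of $\nu_w$. In
particular, $\nu_w$ is divisorial.
\end{lemma}

\begin{proof}
The algebra $\bigoplus_jP_jT^j$ is generated by the $x_iT^e$ with
$1\leq e\leq w_i$, and the $P_j$, for $j>0$, are $\m$-primary. This gives the
first assertion. Since $\m P_j\subset P_{j+1}$ and
$P_{j+1}^c\subset P_{cj+c}\subset\m P_{cj}$, the reduced closed fiber is
$E=\Proj\gr_wR$, which is a projective toric variety. The local ring at its
generic point consists of the fractions $h/h'$ with $h,h'\in P_j$ and
$h'\notin P_{j+1}$ for some $j$. This is the ring of $\nu_w$.
\end{proof}

\begin{lemma}\label{lem:toricmap}
Let $w$ be a toric weight, and let $\Sigma$ be a regular subdivision of the
positive orthant which contains the ray $\rho$ spanned by $w$. The strict
transform $X'$ of $X$ by the toric modification of $\Sigma$ meets the orbit
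$O(\rho)$. Along this orbit it is nonsingular and transversal to it.
\end{lemma}

\begin{proof}
The chart of $\rho$ is $\A^1\times O(\rho)$; let $U$ be the coordinate on
$\A^1$. Let $Q\subset O(\rho)$ be the quotient of $X_w\cap(k^*)^m$ by the
one-parameter subgroup of $\rho$. It is smooth of dimension $d-1$. Dividing
the elements of $I_X$ by the highest possible power of $U$, we see that the
scheme $X'\cap O(\rho)$ is contained in $Q$. The center of $\nu_w$ lies in
$X'\cap O(\rho)$, and it is the generic point of $Q$ because the graded
algebra of $\nu_w$ is $\gr_wR$. Thus the Cartier divisor $U=0$ on $X'$ is the
smooth variety $Q$.
\end{proof}

\subsection{From semigroups to weights}

In this subsection $\nu$ is a rational valuation of $X$ whose semigroup
$\Gamma=\nu(R\setminus\{0\})$ is finitely generated. We fix any reembedding
such that $\nu(x_1),\dots,\nu(x_m)$ generate $\Gamma$. Since $\nu$ is
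rational, the nonzero homogeneous components of its graded algebra $\gr_\nu R$
have dimension one. Hence the map $k[X_1,\dots,X_m]\to\gr_\nu R$ is onto. Its
kernel $J$ is a prime ideal without monomials, generated by binomials
$X^a-\lambda X^b$ such that $\nu(x^a)=\nu(x^b)$.

\begin{lemma}\label{lem:monomial}
Let $\Delta\subset\Gamma$ be a subset which contains, with any of its
elements, all the larger elements of $\Gamma$. The ideal
$\mathfrak a=\{0\}\cup\{f\in R\mid\nu(f)\in\Delta\}$ is generated by monomials
in $x_1,\dots,x_m$.
\end{lemma}

\begin{proof}
Note first that a chain of cosets of ideals of $R$ has a common element.
Indeed, for each $n$ their images in $R/\m^n$ form a chain of affine subspaces
of a finite dimensional space, which has a smallest member. These smallest
members form a surjective inverse system. An element of its limit belongs to
all the cosets, because ideals are closed.

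Let $\mathfrak b$ be the ideal generated by the monomials of $\mathfrak a$,
and suppose that $h\in\mathfrak a\setminus\mathfrak b$. For $g\in\mathfrak b$,
the sets $\{g'\in\mathfrak b\mid\nu(h-g')\geq\nu(h-g)\}$ form a chain of
cosets of ideals. A common element $g_0$ maximizes $\nu(h-g)$ on
$\mathfrak b$. But $\nu(h-g_0)\in\Delta$ is the value of a monomial
$x^a\in\mathfrak b$, and subtracting a suitable multiple $\lambda x^a$
increases it. This is a contradiction.
\end{proof}

We say that $\nu$ \emph{follows} an integral closed subscheme $Z\subset X$,
with prime ideal $\p$, if $\nu(f)>\nu(g)$ for all $f\in\p$ and
$g\in R\setminus\p$. In that case $\nu$ induces a rational valuation $\nu_Z$
on $R/\p$. If $Z$ is a branch, then $\nu_Z$ is equivalent to $\ord_Z$.

\begin{proposition}\label{prop:weight}
There is a weight $w\in\Z^m_{>0}$ such that:
\begin{enumerate}
\item $w_i\geq w_j$ if and only if $\nu(x_i)\geq\nu(x_j)$.
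\item $\ini_w(I_X)=J$. In particular, $w$ is toric.
\item If $\nu$ follows $Z$, then $Z=X\cap L$ for a coordinate subspace $L$.
The ideal $\ini_w(I_Z)$ defines $X_w\cap L$, and this scheme is the spectrum
of the graded algebra of $\nu_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose finitely many binomial generators $B=X^a-\lambda X^b$ of $J$. We have
$\nu(B(x))>\nu(x^a)$. By Lemma \ref{lem:monomial}, $I_X$ contains an element
\[
F_B=B-\sum_eG_eX^e,\qquad G_e\in k[[X_1,\dots,X_m]],
\]
where the sum is finite and $\nu(x^e)>\nu(x^a)$ for each of its exponents.

Let $\Phi$ be the lattice generated by $\Gamma$. Consider the $\nu(x_i)$, the
positive differences $\nu(x_i)-\nu(x_j)$, and the differences
$\nu(x^e)-\nu(x^a)$ above. They are finitely many positive elements of $\Phi$,
so no nontrivial combination of them with nonnegative integer coefficients
vanishes. Therefore some homomorphism $\ell\colon\Phi\to\Z$ is positive on all
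of them. Set $w_i=\ell(\nu(x_i))$. Then (1) holds and $\ini_w(F_B)=B$, whence
$J\subset\ini_w(I_X)$.

The dimension of $\gr_\nu R$ is the rank of $\Phi$, which is at most $d$ by
Abhyankar's inequality. Since $J$ is prime, \eqref{eq:dim} gives (2).

Assume that $\nu$ follows $Z$. By Lemma \ref{lem:monomial} its prime ideal
$\p$ is generated by monomials, hence by those $x_i$ which belong to it. Let
$L$ be defined by the corresponding coordinates. The kernel of
$\gr_\nu R\to\gr_{\nu_Z}(R/\p)$ is spanned by the initial forms of the
monomials of $\p$. So $J'=J+(X_i\mid x_i\in\p)$ is the prime ideal which
defines $\gr_{\nu_Z}(R/\p)$. It is contained in $\ini_w(I_Z)$. Abhyankar's
inequality for $\nu_Z$ and \eqref{eq:dim} give equality, as before.
\end{proof}

\subsection{Systems of parameters adapted to a branch}

If $y=(y_1,\dots,y_d)$ is a system of parameters of $R$, then $R$ is finite
over the power series ring $k[[y]]$. The \emph{lexicographic valuation} of
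$k[[y]]$ sends a series to its least exponent for the lexicographic order on
$\Z^d$. It is the composite of $\ord_{y_1}$ with the lexicographic valuation
of $k[[y_2,\dots,y_d]]$.

\begin{definition}
The system $y$ is \emph{adapted} to a branch $C$ if $\p_C$ is the radical of
$(y_1,\dots,y_{d-1})$ and the lexicographic valuation of $k[[y]]$ has only one
extension to $K$. We denote this extension by $\nu_y$.
\end{definition}

\begin{lemma}\label{lem:norm}
If $y$ is adapted to $C$, then $\nu_y$ is a rational valuation of $X$ with
finitely generated semigroup. For $i<d$, it follows the reduced zero locus of
$y_1,\dots,y_i$ whenever this locus is irreducible. In particular, it follows
$C$.
\end{lemma}

\begin{proof}
Since $R$ is local and finite over $k[[y]]$, and $k$ is algebraically closed,
$\nu_y$ is a rational valuation of $X$. Let $n$ be the degree of $K$ over the
fraction field of $k[[y]]$. The norm $N(f)$ of a nonzero $f\in R$ belongs to
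$k[[y]]$. By uniqueness of the extension, $\nu_y(N(f))=n\,\nu_y(f)$. Hence
\[
\Z_{\geq0}^d\subset\nu_y(R\setminus\{0\})\subset\tfrac1n\Z_{\geq0}^d.
\]
By Dickson's lemma the semigroup is a finite union of translates of
$\Z^d_{\geq0}$, so it is finitely generated.

The elements of $R$ whose value exceeds all the multiples of $\nu_y(y_{i+1})$
form a prime ideal, and $\nu_y$ follows the subscheme that it defines. This
prime lies over $(y_1,\dots,y_i)k[[y]]$. It is therefore minimal over
$(y_1,\dots,y_i)R$, which proves the remaining assertions.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $y$ be a system of parameters and set $\p_0=0$. Assume that, for
$1\leq i\leq d-1$, the radical $\p_i$ of $(y_1,\dots,y_i)$ is prime and
$(R/\p_{i-1})_{\p_i}$ is a discrete valuation ring. Then $y$ is adapted to the
branch defined by $\p_{d-1}$.
\end{lemma}

\begin{proof}
We prove the uniqueness of the extension by induction on $d$, starting with
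the case of a branch, where it is clear. An extension of the lexicographic
valuation is the composite of an extension $v$ of $\ord_{y_1}$ with an
extension of the lexicographic valuation of $k[[y_2,\dots,y_d]]$ to the
residue field of $v$. The ring of $v$ contains $R$, and its center lies over
$y_1k[[y]]$, so this center is $\p_1$. Hence the ring of $v$ is $R_{\p_1}$.
Its residue field is the fraction field of $R/\p_1$, to which the induction
hypothesis applies.
\end{proof}

%------------------------------------------------------------------
\section{Specializing a singularity along a curve}\label{sec:exist}

In this section the germ $X$ satisfies one of the following hypotheses:
\begin{enumerate}
\item[(A)] $k=\Fp$ and $X$ is regular in codimension one.
\item[(B)] $k$ has characteristic $p>0$ and $X$ is smooth.
\item[(C)] $X$ is a normal surface and its divisor class group $\Cl(R)$ is
torsion.
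\end{enumerate}

\subsection{Hypersurface sections through a branch}

We use two classical theorems.

\medskip

- \emph{Grothendieck's connectedness theorem} \cite[XIII, 2.1]{SGA2}. If $R$
is a complete local domain of dimension $d\geq3$ and $y\in\m$, then
$\Spec R/yR$ is not disconnected by removing a closed subset of dimension at
most $d-3$.

- \emph{The theorem of Artin and G\"ohner} (\cite[Theorem 4.5]{Go}, building
on \cite{Ar62}). A complete normal local domain of dimension two whose residue
field is algebraic over a finite field has a torsion divisor class group.

\medskip

The next lemma is a local Bertini theorem with a prescribed base curve. Its
proof applies Serre's argument for nowhere vanishing sections to differential
forms, as in the work of Flenner \cite{Fl}. It remains valid over a countable
field.

\begin{lemma}\label{lem:bertini}
Assume that $k$ has characteristic $p>0$, that $d\geq3$ and that $R$ is
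regular in codimension one. Let $C$ be a branch such that $R$ is regular at
$\p=\p_C$. There is a nonzero $y\in\p$ such that the radical $\p_1$ of $yR$ is
prime, and $R/\p_1$ is regular in codimension one and at $\p/\p_1$.
\end{lemma}

\begin{proof}
The module $\Omega=\Omega_{R/k}$ is finitely generated, since $R$ is finite
over $R^p$. Let $U$ be the open set of primes $\q\neq\m$ at which $R$ is
regular, and set $\delta(\q)=\dim R/\q$. As $k$ is perfect, the sequence
\[
0\to\q R_\q/\q^2R_\q\to\Omega\otimes\kappa(\q)\to\Omega_{\kappa(\q)/k}\to0
\]
is exact. The field $\kappa(\q)$ is finite over the fraction field of a power
series ring in $\delta(\q)$ variables, so the last term has dimension
$\delta(\q)$. It follows that $\Omega$ is locally free of rank $d$ on $U$.

Let $S$ be the set of primes of height two at which $R$ is singular. It is
finite, and none of its elements contains $\p$. For a list $g_1,\dots,g_N$ of
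elements of $\p$, let $r(\q)$ be the rank of $dg_1,\dots,dg_N$ in
$\Omega\otimes\kappa(\q)$. Call the list \emph{good} if
\begin{enumerate}
\item[(i)] $r(\q)\geq\min\{N,\delta(\q)\}$ for all $\q\in U$;
\item[(ii)] no element of $S$ contains all the $g_i$.
\end{enumerate}
Generators of $\p$, together with their products by generators of $\m$, form a
good list. Indeed, at $\q\in U\setminus\{\p\}$ one generator $g$ is a unit,
and $d(gx)-x\,dg=g\,dx$ shows that $r(\q)=d$. At $\p$ the rank is
$d-1\geq\delta(\p)$.

Given a good list with $N\geq2$, we claim that
\[
g_1+a_1g_N,\ \dots,\ g_{N-1}+a_{N-1}g_N
\]
is good for a suitable $a\in k^{N-1}$. The rank drops by at most one. So (i)
can fail only at primes with $r(\q)=\delta(\q)<N$. There are finitely many of
these. Indeed, for $s<N$ we have $\delta\leq s$ on the closed subset
$\{r\leq s\}$ of $U$, and a point of it with $\delta=s$ is the generic point
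of one of its components. At such a prime the $dg_i$ are linearly dependent,
and some choice of $a$ preserves their span. Namely, take $a=0$ if $dg_N$ lies
in the span of the others, and otherwise add $dg_N$ to a redundant one among
them. Hence the rank is preserved outside the zeros of a nonzero polynomial in
$a$ with coefficients in $\kappa(\q)$. The same is true of (ii) at each
element of $S$. As $k$ is infinite, the claim follows.

We arrive at a good list with one element $y$. Then $dy$ vanishes nowhere on
$U$. So $y\ne0$, and $R/yR$ is regular at each prime of $U$ containing $y$. By
(ii), these include all the primes of height at most two containing $y$. Two
distinct components of $\Spec R/yR$ can therefore meet only in dimension at
most $d-3$. By the connectedness theorem there is only one component. Finally,
$R/yR$ and $R/\p_1$ coincide wherever the first is regular.
\end{proof}

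\begin{proposition}\label{prop:adapted}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Every branch $C$ which is not contained
in the singular locus of $X$ has an adapted system of parameters.
\end{proposition}

\begin{proof}
$\bullet$ \textbf{Case (C).} A multiple of $C$ is the divisor of an element
$y_1$. Take $y_2\in\m\setminus\p_C$ and apply Lemma \ref{lem:flag}.

$\bullet$ \textbf{Case (A).} Applying Lemma \ref{lem:bertini} $d-2$ times
gives $y_1,\dots,y_{d-2}\in\p_C$ such that each radical
$\p_i=\sqrt{(y_1,\dots,y_i)}$ is prime and each $R/\p_i$ is regular in
codimension one. Let $D'$ be the normalization of the two dimensional ring
$D=R/\p_{d-2}$. It is a complete local ring, and $D'/D$ has finite length. So
$C$ has a single preimage $C'$ in $\Spec D'$. By the theorem of Artin and
G\"ohner, a multiple of $C'$ is the divisor of some $z\in D'$. A power of $z$
belongs to the conductor, hence to $D$. Lift it to $y_{d-1}\in R$ and choose
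$y_d\in\m\setminus\p_C$. The hypotheses of Lemma \ref{lem:flag} hold.

$\bullet$ \textbf{Case (B).} We use the argument of Cowsik and Nori \cite{CN}.
Write $R=k[[z_1,\dots,z_d]]$. Not all the $z_i$ restrict to $p$-th powers in
the fraction field $k((t))$ of $C$. So we may assume that $k((t))$ is a finite
separable extension of $k((z_1))$. After a linear change of $z_2,\dots,z_d$,
we may assume that $z_2$ generates this extension. The image of
$k[[z_1,z_2]]$ in $k[[t]]$ is then the ring of a plane branch $f_2=0$ with
normalization $k[[t]]$. It contains $t^qk[[t]]$ for a large power $q$ of $p$.
Thus $\p_C$ contains elements
\[
f_j=z_j^q-g_j(z_1,z_2),\qquad 3\leq j\leq d.
\]
The ring $R_0=k[[z_1,z_2,z_3^q,\dots,z_d^q]]$ has coordinates
$z_1,z_2,f_3,\dots,f_d$. Lemma \ref{lem:flag} applies in $R_0$ to
$y=(f_3,\dots,f_d,f_2,z_1)$. Since $R^q\subset R_0$, primes and valuations
extend uniquely from $R_0$ to $R$. So $y$ is adapted to $C$.
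\end{proof}

\begin{example}
In characteristic two, let $C\subset\A^3$ be parametrized by
$(t^4,\,t^6+t^7,\,t^9)$. The system
$(z_3^4-z_1^9,\ z_2^4-z_1^6-z_1^7,\ z_1)$ is adapted to $C$. Indeed, it is a
system of coordinates of $k[[z_1,z_2^4,z_3^4]]$, over which $R$ is purely
inseparable.
\end{example}

\subsection{The specialization of a triple}

\begin{theorem}\label{th:triple}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Let $C=\cup_{j=1}^rC_j$ be a reduced
curve on $X$ with no branch in the singular locus. There are a reembedding
$X\subset\A^m$, coordinate subspaces $L_1,\dots,L_r$ and toric weights
$w^1,\dots,w^r$ such that, for every $j$:
\begin{enumerate}
\item $C_j=X\cap L_j$.
\item The weight $w^j$ specializes the pair $(C_j,X)$ to the pair
$(X_{w^j}\cap L_j,\,X_{w^j})$, formed by the monomial curve of $C_j$ and an
affine toric variety of dimension $d$.
\end{enumerate}
For any regular subdivision of the positive orthant containing the rays of the
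$w^j$, the strict transform of $X$ is nonsingular along the orbits of these
rays and transversal to them.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:adapted} and Lemma \ref{lem:norm}, each $C_j$ is
followed by a rational valuation $\nu_j$ with finitely generated semigroup.
Choose generators $x_1,\dots,x_m$ of $\m$ whose values generate each of these
$r$ semigroups. Apply Proposition \ref{prop:weight} to each $\nu_j$ in this
same reembedding, and then Lemma \ref{lem:toricmap}.
\end{proof}

For a hypersurface one can specialize the smooth ambient space as well.

\begin{corollary}
Let $X\subset(\A^{d+1},O)$ be a normal hypersurface over $\Fp$, and let
$C\subset X$ be a branch not contained in its singular locus. There are a
reembedding of $(\A^{d+1},O)$ and a weight which specialize
$C\subset X\subset\A^{d+1}$ to a chain of affine toric varieties. The first of
them is the monomial curve of $C$.
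\end{corollary}

\begin{proof}
Let $f$ be an equation of $X$, and lift the system $y$ constructed in Case (A)
above. Lemma \ref{lem:flag} applies to $(f,y_1,\dots,y_d)$. By
Lemma \ref{lem:norm} the associated valuation follows both $X$ and $C$. We
conclude by Proposition \ref{prop:weight}.
\end{proof}

\subsection{Density of the binomial valuations}

Two valuations $\mu,\nu$ of $X$ \emph{agree} on a finite set
$F\subset R\setminus\{0\}$ if
\[
\mu(f)\geq\mu(g)\iff\nu(f)\geq\nu(g),\qquad\text{for all }f,g\in F.
\]
We use the same word for $\ord_C$ when $F\cap\p_C=\emptyset$. The binomial
valuations are \emph{dense} if, for every valuation $\mu$ of $X$ and every
such $F$, some binomial valuation agrees with $\mu$ on $F$.

This implies density in the Riemann-Zariski space of $X$ at $O$. It also
implies density, for pointwise convergence, among the real valuations
normalized by $\mu(x)=1$, where $x\in\m$ is fixed and nonzero. For this it is
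enough to put in $F$ a high power of a given function and suitable powers of
$x$.

\begin{lemma}\label{lem:branch}
Let $\mu$ be a valuation of an arbitrary germ $X$, and let
$F\subset R\setminus\{0\}$ be finite. There is a branch $C$, not contained in
the singular locus and with $F\cap\p_C=\emptyset$, such that $\ord_C$ agrees
with $\mu$ on $F$.
\end{lemma}

\begin{proof}
Let $R_1$ be the $R$-algebra generated by the fractions $f/g$ with $f,g\in F$
and $\mu(f)\geq\mu(g)$. Localize it at a maximal ideal containing the center
of $\mu$. We get a local domain $D$ which dominates $R$ and has residue field
$k$. In $D$, the fraction $f/g$ is a unit if $\mu(f)=\mu(g)$, and a nonunit if
$\mu(f)>\mu(g)$.

Choose a nonzero $h\in\m$ which vanishes on the singular locus and is
divisible by the elements of $F$. Let $\q$ be maximal among the primes of $D$
not containing $h$. Then $(D/\q)[1/h]$ is a field and $h$ is a nonunit, so
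$\dim D/\q=1$. Set $\p=\q\cap R$. The rings $R/\p\subset D/\q$ have the same
fraction field and the same residue field. Since $R$ is universally catenary,
the dimension formula gives $\dim R/\p=1$. Let $C$ be this branch. A valuation
ring dominating $D/\q$ dominates $R/\p$, so it is the ring of $\ord_C$. The
lemma follows.
\end{proof}

\begin{theorem}\label{th:dense}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Let $\mu$ be a valuation of $X$ and let
$F\subset R\setminus\{0\}$ be finite. There are a rational valuation with
finitely generated semigroup and a binomial valuation which both agree with
$\mu$ on $F$. In particular, $X$ specializes to a toric variety and the
binomial valuations are dense.
\end{theorem}

\begin{proof}
Take $C$ as in Lemma \ref{lem:branch}, and a system $y$ adapted to $C$. The
valuation $\nu_y$ is rational, has a finitely generated semigroup and follows
$C$. So it agrees with $\ord_C$, and with $\mu$, on $F$. Choose a reembedding
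whose coordinates include the nonunits of $F$ and have values generating the
semigroup of $\nu_y$. Let $w$ be given by Proposition \ref{prop:weight}. Since
$\nu_w(x_i)=w_i$, part (1) of that proposition shows that $\nu_w$ agrees with
$\nu_y$ on $F$.
\end{proof}

\begin{remark}\label{rem:limits}
Over $\Fp$, being an overweight deformation of a toric variety is thus no
restriction on a normal singularity. Resolving all such deformations would
resolve all normal singularities over this field. Note also that
Theorem \ref{th:dense} does not uniformize $\mu$. The reembedding depends on
$F$, and the center of $\mu$ need not lie in the chart given by
Lemma \ref{lem:toricmap}.
\end{remark}

%------------------------------------------------------------------
\section{Obstructions on surfaces and the role of the field}\label{sec:obst}

In the first two subsections $X$ is a germ of dimension two over an arbitrary
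algebraically closed field. A \emph{model} of $X$ is a projective birational
morphism $Y\to X$ with $Y$ regular. Every projective birational morphism to
$X$ is dominated by a model \cite{Li}. For a nonzero $h\in\m$, the
\emph{strict transform} of $h$ on $Y$ is the part of its divisor which is not
contained in the closed fiber. It is a nonzero effective divisor.

\subsection{Binomial valuations and divisor classes}

\begin{lemma}\label{lem:function}
Let $\nu$ be a binomial valuation of $X$ and let $Y$ be a model.
\begin{enumerate}
\item If the center of $\nu$ on $Y$ is a closed point $P$, there is a nonzero
$h\in\m$ whose strict transform meets the closed fiber only at $P$.
\item Otherwise the center is a rational curve. Given finitely many closed
points of $Y$, there is then a nonzero $h\in\m$ whose strict transform avoids
them.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu_w$, and let $E\subset W$ be as in Lemma \ref{lem:blowup}. Take
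a model $Y'$ dominating $Y$ and $W$. The map $Y'\to W$ is an isomorphism over
the generic point of $E$. So exactly one component $E'$ of the closed fiber of
$Y'$ dominates $E$. It is rational and it is the center of $\nu$. The other
components are mapped into a finite set $B\subset E$. In case (2), enlarge $B$
so that it contains the images of the points of $E'$ lying over the given
points.

Choose $h\in P_j\setminus P_{j+1}$, with $j>0$, whose class in $\gr_wR$
vanishes at no point of $B$. On the chart $D_+(h)$ of $W$, which contains $B$,
the element $h$ generates the $\m$-primary ideal $P_j$. So it vanishes there
only along $E$. Hence its strict transform on $Y'$ meets the closed fiber only
at points of $E'$ which do not lie over $B$. Projecting to $Y$ gives both
assertions.
\end{proof}

\begin{theorem}\label{th:class}
The binomial valuations of a normal surface $X=\Spec R$ are dense if and only
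if $\Cl(R)$ is a torsion group.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{th:dense}. Assume density, and let
$C\subset X$ be a branch. We must show that a multiple of $C$ is principal.
Take a model $Y$ whose closed fiber is a divisor with normal crossings, met
transversally by the strict transform of $C$ at a smooth point $P$. We still
write $C$ for this strict transform. Choose local coordinates
$u,v\in\mathcal O_{Y,P}$ such that $u=0$ is the reduced closed fiber and $v=0$
is $C$.

There is an effective divisor $Z$, supported on the closed fiber, such that a
line bundle on $Y$ which is trivial on $Z$ is trivial. Indeed, take an
effective divisor $A$ with this support such that $-A$ is relatively ample.
Let $Z=sA$, where $s\geq1$ and $H^1(A,\mathcal O_A(-jA))=0$ for $j\geq s$. A
trivializing section on $Z$ lifts to all the $jA$, and then to $Y$ by the
theorem on formal functions. Let $u^n=0$ be the equation of $Z$ at $P$.

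Let $\mu$ be the lexicographic valuation at $P$ for which $\mu(v)$ exceeds all
the multiples of $\mu(u)$. Choose an affine neighborhood
$\Spec R[z_1,\dots,z_l]$ of $P$, where the $z_i$ are nonzero and vanish at
$P$. Apply density to numerators and denominators of the $z_i$ and of $v/u^n$.
We get a binomial valuation $\nu$ centered at $P$, with $\nu(v)>n\,\nu(u)$.

Blow up the first $n$ points of $C$ infinitely near to $P$, including $P$. The
center of $\nu$ is then the origin of the chart with coordinates $(u,v/u^n)$.
Apply Lemma \ref{lem:function}(1) to this model. We obtain $h\in\m$ whose
strict transform $H$ on $Y$ meets the closed fiber only at $P$, and such that
$\ord v>n\ord u$ on every branch of $H$.

In $k[[u,v]]$, the divisor $H$ is defined by a Weierstrass polynomial in $v$,
of some degree $e\geq1$. All its roots have $u$-order greater than $n$, so it
is congruent to $v^e$ modulo $u^n$. Thus $H$ and $eC$ cut the same divisor on
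$Z$, and they are linearly equivalent on $Y$. The image of $H$ in $X$ is the
divisor of $h$. Hence $eC$ is principal on $X$.
\end{proof}

\subsection{Surfaces without toric specializations}

\begin{proposition}\label{prop:counter}
If $k$ is not algebraic over a finite field, there is a normal surface
singularity over $k$ which has no binomial valuation, and no rational
valuation with finitely generated semigroup.
\end{proposition}

\begin{proof}
There is an elliptic curve $A$ over $k$ with a point $a$ of infinite order. In
characteristic zero take a curve of positive rank over $\mathbb Q$. In
characteristic $p$ take a curve over $\mathbb F_p$, and the point given by an
embedding of its function field in $k$.

Blow up $A\times A$ at $(a,0)$, $(2a,0)$, $(0,a)$ and $(0,2a)$. Let $D_1$ and
$D_2$ be the strict transforms of $A\times\{0\}$ and $\{0\}\times A$. They are
copies of $A$ which meet transversally at their origins, and each has normal
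bundle $\mathcal O_A(-[a]-[2a])$. Their intersection matrix
$\left(\begin{smallmatrix}-2&1\\1&-2\end{smallmatrix}\right)$ is negative
definite. By \cite[Corollary 6.12]{Ar70}, a connected complete curve with
negative definite intersection matrix on a smooth surface contracts to a point
of a normal algebraic space. Let $R$ be the completed local ring at this
point. Then $X=\Spec R$ has a model $Y$ with closed fiber $D_1\cup D_2$, on
which these curves have the normal bundles above.

Suppose that $X$ has a binomial valuation. The $D_i$ are not rational. By
Lemma \ref{lem:function} there is a nonzero $h\in\m$ whose strict transform
$H$ meets $D_1\cup D_2$ at a single point. By symmetry, we may assume that
this point is not in $D_1\setminus D_2$. The divisor of $h$ on $Y$ is
$m_1D_1+m_2D_2+H$, with $m_1>0$. Restricting its class to $D_1$ gives
\[
m_1([a]+[2a])\sim(m_2+H\cdot D_1)\,[0].
\]
Therefore $3m_1a=0$ in $A$, which is a contradiction. The last assertion
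follows from Proposition \ref{prop:weight}.
\end{proof}

\begin{example}\label{ex:nonnormal}
Over every $k$, including $\Fp$, there is a nonnormal surface with no toric
specialization. Let $L_1,\dots,L_4$ be distinct lines through the origin of
$\A^2$, with linear parametrizations $\eta_i$, and set
\[
R=\{f\in k[[z_1,z_2]]\mid f(\eta_1(t^2))=f(\eta_2(t)),\
f(\eta_3(t^2))=f(\eta_4(t))\}.
\]
This closed subring contains all the multiples of the equation $f_0$ of the
union of the lines. For large $n$ it contains also a series $f_1$ whose
restrictions to them are $t^n,t^{2n},t^n,t^{2n}$. The ring $k[[z_1,z_2]]$ is
finite over $k[[f_0,f_1]]\subset R$. So $X=\Spec R$ is a germ whose
normalization is the plane, and the blow up $Y$ of the origin is a model of
$X$.

For a nonzero $h\in\m$ we have $\ord_{L_2}h=2\ord_{L_1}h$, which is greater
than the multiplicity of $h$. So $L_2$ is tangent to the curve $h=0$, and the
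same holds for $L_4$. All the strict transforms on $Y$ pass therefore through
two fixed distinct points. This excludes both cases of
Lemma \ref{lem:function}.
\end{example}

\subsection{The characterization of the field}

\begin{theorem}\label{th:main}
For an algebraically closed field $k$, the following are equivalent:
\begin{enumerate}
\item $k$ is the algebraic closure of a finite field.
\item On every germ over $k$ which is regular in codimension one, of any
dimension, the binomial valuations are dense.
\item Every normal germ over $k$ specializes to a toric variety after
reembedding.
\item Every normal surface singularity over $k$ specializes to a toric surface
after reembedding.
\item Every normal germ over $k$ has a rational valuation with finitely
generated semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:dense}, (1) implies (2) and (5). The implications
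$(2)\Rightarrow(3)\Rightarrow(4)$ are immediate, and $(5)\Rightarrow(3)$ is
Proposition \ref{prop:weight}. Finally, $(4)\Rightarrow(1)$ is
Proposition \ref{prop:counter}.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[An]{An} D. Anderson, \emph{Okounkov bodies and toric degenerations},
Math. Ann. \textbf{356} (2013).

\bibitem[AKL]{AKL} D. Anderson, A. K\"uronya and V. Lozovanu, \emph{Okounkov
bodies of finitely generated divisors}, Int. Math. Res. Not. (2014).

\bibitem[Ar62]{Ar62} M. Artin, \emph{Some numerical criteria for
contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84}
(1962).

\bibitem[Ar70]{Ar70} M. Artin, \emph{Algebraization of formal moduli II.
Existence of modifications}, Ann. of Math. \textbf{91} (1970).

\bibitem[CN]{CN} R. C. Cowsik and M. V. Nori, \emph{Affine curves in
characteristic $p$ are set theoretic complete intersections}, Invent. Math.
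\textbf{45} (1978).

\bibitem[Cu]{Cu} S. D. Cutkosky, \emph{On unique and almost unique
factorization of complete ideals II}, Invent. Math. \textbf{98} (1989).

\bibitem[ES]{ES} D. Eisenbud and B. Sturmfels, \emph{Binomial ideals}, Duke
Math. J. \textbf{84} (1996).

\bibitem[FGM]{FGM} A. B. de Felipe, P. D. Gonz\'alez P\'erez and H. Mourtada,
\emph{Resolving singularities of curves with one toric morphism},
arXiv:2110.11276.

\bibitem[Fl]{Fl} H. Flenner, \emph{Die S\"atze von Bertini f\"ur lokale
Ringe}, Math. Ann. \textbf{229} (1977).

\bibitem[Go]{Go} H. G\"ohner, \emph{Semifactoriality and Muhly's condition (N)
in two dimensional local rings}, J. Algebra \textbf{34} (1975).

\bibitem[GT]{GT} R. Goldin and B. Teissier, \emph{Resolving singularities of
plane analytic branches with one toric morphism}, in: Resolution of
singularities, Progr. Math. \textbf{181}, Birkh\"auser, 2000.

\bibitem[GP]{GP} P. D. Gonz\'alez P\'erez, \emph{Toric embedded resolutions of
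quasi-ordinary hypersurface singularities}, Ann. Inst. Fourier \textbf{53}
(2003).

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland,
1968.

\bibitem[IW]{IW} N. Ilten and M. Wrobel, \emph{Khovanskii-finite valuations,
rational curves, and torus actions}, J. Comb. Algebra \textbf{4} (2020).

\bibitem[KM]{KM} K. Kaveh and C. Manon, \emph{Khovanskii bases, higher rank
valuations, and tropical geometry}, SIAM J. Appl. Algebra Geom. \textbf{3}
(2019).

\bibitem[KMu]{KMu} K. Kaveh and T. Murata, \emph{On toric degenerations of
projective varieties}, arXiv:1708.02698.

\bibitem[Li]{Li} J. Lipman, \emph{Desingularization of two-dimensional
schemes}, Ann. of Math. \textbf{107} (1978).

\bibitem[MS]{MS} H. Mourtada and B. Schober, \emph{Teissier singularities},
arXiv:2502.01239.

\bibitem[PS]{PS} A. Perry and S. Schreieder, \emph{Resolution of singularities
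in large characteristic}, in: Report on the first Jane Street Math+AI
Workshop, arXiv:2612.50916.

\bibitem[T86]{T86} B. Teissier, Appendix to O. Zariski, \emph{Le probl\`eme
des modules pour les branches planes}, Hermann, 1986.

\bibitem[T14]{T14} B. Teissier, \emph{Overweight deformations of affine toric
varieties and local uniformization}, arXiv:1401.5204.

\bibitem[T23]{T23} B. Teissier, \emph{Some ideas in need of clarification in
resolution of singularities and the geometry of discriminants},
arXiv:2311.12456.

\bibitem[Tev]{Tev} J. Tevelev, \emph{On a question of B. Teissier}, Collect.
Math. \textbf{65} (2014).

\end{thebibliography}

\end{document}
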